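\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Mean}{\mathsf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ed}{\mathrm e}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of the conductivity bounds\\
for a weakly perturbed disordered harmonic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A harmonic chain with random pinning is perturbed by velocity flips at rate $\lambda$ and by an
anharmonic potential of strength $\lambda'\le\lambda$. Bernardin and Huveneers proved that its
Green--Kubo conductivity is $\mathcal O(\lambda)$, and that for $\lambda'=0$ it exists and is
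exactly of order $\lambda$. We give a short proof of both theorems, including the localization
estimate on which they rest. The proof needs neither decay of correlations nor an infinite-volume
dynamics, and it removes the assumption that the pinning is large.
\end{abstract}

\section{Introduction}

Fourier's law $J=-\kappa\nabla T$ describes heat flow in most solids, but it is very hard to derive
from a mechanical model. Harmonic chains, which can be solved, do not obey it. An ordered chain
carries energy ballistically \cite{RLL}. A pinned disordered chain is an insulator, because its
eigenmodes are localized \cite{KS}.

A noise that conserves energy restores a finite and positive conductivity, even in the presence of
disorder \cite{Ber}. One may then ask how much of the localization survives when the rate
$\lambda$ of the noise is small. Simulations in \cite{DVL} suggested $\kappa\sim\lambda$, whereas
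$\kappa\sim1/\lambda$ without disorder. Bernardin and Huveneers \cite{BH} proved this, and showed
that the upper bound tolerates an anharmonic potential of strength $\lambda'\le\lambda$. Later work
has dealt with regimes where anharmonicity is the main perturbation \cite{Huv,DHP}.

The proof in \cite{BH} solves a Poisson equation for the current through each bond, by an explicit
computation with the eigenmodes. The entries of the solutions are bounded by means of the
Kunz--Souillard theorem, and their covariances are summed using exponential decay of correlations
in the Gibbs state. The existence of $\kappa$ for $\lambda'=0$ is obtained from the
infinite-volume resolvent analysis of \cite{Ber} and an analytic continuation. De Roeck, Huveneers
and Olla \cite{DHO} simplified the first of these steps, by recognizing the solution as the
difference between the energy on one side of the bond and a conserved version of that energy. They
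also work bond by bond, and they quote both localization and decay of correlations.

The purpose of this article is to prove the two theorems of \cite{BH} from scratch and more
briefly. There are three simplifications.
\begin{enumerate}
\item The total current is treated at once. The solution of the Poisson equation, which is in
essence the sum over bonds of the functions of \cite{DHO}, is described by one matrix $G$. The
Poincar\'e inequality reduces every estimate to the Hilbert--Schmidt norm of $G$, so that no
covariances have to be summed.
\item This norm involves only a weak form of the eigenfunction correlator, which can be bounded
directly in less than a page. We use the operators of Kunz and Souillard \cite{KS,Dam} and the
averaging argument of Wegner \cite{Weg}. Contraction estimates for such operators by Fourier
analysis go back to Simon \cite{Sim} and, through the uncertainty principle, to Shubin, Vakilian
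and Wolff \cite{SVW}.
\item A time-reversal identity shows in a few lines that the current autocorrelation is absolutely
integrable, uniformly in the volume. The existence of $\kappa$ then follows by dominated
convergence. The splitting into even and odd functions of the momenta is borrowed from \cite{Ber},
where it is applied to the resolvent.
\end{enumerate}
Apart from textbook facts, the only result that we quote is the Poincar\'e inequality for uniformly
log-concave measures.

Section~\ref{sec:model} contains the model and the results. The upper bound is derived in
Section~\ref{sec:upper} from a lemma on the Poisson equation, which is proved in
Section~\ref{sec:poisson}. Sections~\ref{sec:conv} and~\ref{sec:lower} give the existence of the
conductivity and the lower bound for $\lambda'=0$.

\section{Model and results}\label{sec:model}

\subsection{Model}

The state of a chain of $N\ge3$ oscillators is a point $(q,p)\in\R^{2N}$. We write $x\cdot y$ and
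$|x|$ for the Euclidean product and norm, and $Q^\dagger$ and $\|Q\|_\HS$ for the transpose and the
Hilbert--Schmidt norm of a matrix $Q$.

\paragraph{The Hamiltonian.}
For $\lambda'\ge0$, let
\[
H=\tfrac12|p|^2+\tfrac12\,q\cdot\Phi q+\lambda'W(q),
\]
where
\[
q\cdot\Phi q=\sum_{k=1}^N\nu_kq_k^2+\sum_{\text{bonds}}(q_{k+1}-q_k)^2,\qquad
W(q)=\sum_{k=1}^NU(q_k)+\sum_{\text{bonds}}V(q_{k+1}-q_k),
\]
with $\Phi$ symmetric. For fixed boundary conditions (BC), the bonds are $k=0,\dots,N$ and
$q_0=q_{N+1}=0$.\footnote{In \cite{BH} the bond $k=0$ is present in $\Phi$ but absent from the
formula for $H$. All our proofs apply unchanged with or without it.} For periodic BC, the bonds are
$k=1,\dots,N$ and indices are taken modulo $N$. We make the following assumptions.
\begin{itemize}
\item The pinnings $(\nu_k)_{k\ge1}$ are i.i.d., with a bounded density $\rho$ supported in
$[\nu_-,\nu_+]$, where $\nu_->0$. Thus $\nu_-\le\Phi\le a$, with $a=\nu_++4$.
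\item The potentials $U$ and $V$ are even, smooth and tempered (they and their derivatives grow at
most polynomially). Moreover $U''\ge0$ and $1+\lambda'V''\ge0$.
\end{itemize}
The temperature $T>0$ is fixed. Constants $C$ depend only on $T$, $\rho$, $U$ and $V$.

\paragraph{The dynamics.}
Let $R_k$ be the operator that changes the sign of $p_k$ in a function. For $\lambda\ge0$, the
Markov process $x(t)$ has generator $L=A+\lambda S$, where $A=A_{har}+\lambda'A_{anh}$ and
\[
A_{har}=p\cdot\nabla_q-\Phi q\cdot\nabla_p,\qquad A_{anh}=-\nabla W\cdot\nabla_p,\qquad
S=\sum_{k=1}^N(R_k-1).
\]
We call $f$ \emph{linear in $p$} if $f=p\cdot v(q)$; in that case $Sf=-2f$. Note also that
$S(p_ip_j)=-4p_ip_j$ for $i\ne j$, while $S$ annihilates $p_i^2$ and the functions of $q$.

\paragraph{Expectations.}
Let $\mu$ be the Gibbs measure, proportional to $\ed^{-H/T}$. We denote by
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the product and norm of $L^2(\mu)$, by $\Mean$ the
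expectation over the noise, and by $\Mean_\nu$ the expectation over the pinnings. The Hamiltonian
flow preserves $\mu$, so $A$ is skew-adjoint, and its domain contains the smooth tempered
functions. The operator $S$ is bounded, self-adjoint and nonpositive. Hence $L$ has the same domain
as $A$, and $L^*=-A+\lambda S$.

A probability measure on $\R^d$ with density $\ed^{-\varphi}$, where
$\operatorname{Hess}\varphi\ge m>0$, satisfies $\Var f\le m^{-1}\int|\nabla f|^2\ed^{-\varphi}$
\cite[Theorem 4.1]{BL}. Our assumptions give $\operatorname{Hess}H\ge\min(1,\nu_-)$, and therefore
\begin{equation}\label{poincare}
\Var_\mu f\le C\mu(|\nabla f|^2).
\end{equation}
As $H$ is even in $q$ and in $p$, linear functions are centered. Applying \eqref{poincare} to each
component, we get for every matrix $Q$
\begin{equation}\label{linear}
\mu(|Qq|^2)+\mu(|Qp|^2)\le C\|Q\|_\HS^2 .
\end{equation}
Also $\mu(q_k^{2n})\le\mu(q_k^n)^2+Cn^2\mu(q_k^{2n-2})$. By induction, as in \cite{DHO}, each
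moment of $q_k$ is bounded uniformly in $k$, $N$, $\lambda'$ and the pinnings. In particular,
\begin{equation}\label{moments}
\|U''(q_k)\|+\|V'(q_{k+1}-q_k)\|+\|V''(q_{k+1}-q_k)\|\le C .
\end{equation}

\paragraph{The current.}
The rescaled total energy current is
\[
\cJ=\cJ_{har}+\lambda'\cJ_{anh}
=\frac1{2\sqrt N}\sum_k(p_k+p_{k+1})\big(q_k-q_{k+1}+\lambda'V'(q_k-q_{k+1})\big),
\]
where $k$ runs from $1$ to $N-1$ for fixed BC, and from $1$ to $N$ for periodic BC. Both parts are
linear in $p$. Since $\|p\cdot v\|^2=T\mu(|v|^2)$, the moment bounds give
$\|\cJ_{har}\|+\|\cJ_{anh}\|\le C$. Let $M$ be the matrix with $M_{k,k+1}=1$ and $M_{k+1,k}=-1$ for
the same values of $k$, and with all other entries zero. Then
\begin{equation}\label{current}
\sqrt N\,\cJ_{har}=\tfrac12\,q\cdot Mp+\tfrac12(q_1p_1-q_Np_N)
\end{equation}
for fixed BC. For periodic BC the last term is absent.

\subsection{Results}

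The Green--Kubo conductivity is defined, when the limits exist, by
\begin{equation}\label{GK}
\kappa(\lambda,\lambda')=\frac1{T^2}\lim_{t\to\infty}\lim_{N\to\infty}\kappa_{t,N},\qquad
\kappa_{t,N}=\mu\Mean\bigg(\frac1{\sqrt t}\int_0^t\cJ(x(s))\,\dd s\bigg)^2 .
\end{equation}

\begin{theorem}\label{th:upper}
For fixed BC, all $\lambda,\lambda'\ge0$ as above, all $N\ge3$ and all $t>0$,
\begin{equation}\label{upper}
\Mean_\nu\kappa_{t,N}\le C\Big(\lambda+t^{-1}+\frac{(\lambda')^2}{\lambda+t^{-1}}\Big).
\end{equation}
In particular, if $\lambda'\le\lambda$, then
$\limsup_{t\to\infty}\limsup_{N\to\infty}\Mean_\nu\kappa_{t,N}\le C\lambda$.
\end{theorem}

\noindent\textbf{Remarks.}
1. The last assertion is Theorem 1 of \cite{BH}. There it is assumed in addition that $\nu_-$ is
large, and that $1+\lambda'V''$ is bounded above and bounded away from zero.

\noindent
2. For $\lambda=\lambda'=0$ the bound reads $\Mean_\nu\kappa_{t,N}\le C/t$, as was also observed in
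\cite{BH}.

\medskip
The second result is Theorem 2 of \cite{BH}.

\begin{theorem}\label{th:harmonic}
Let $\lambda>0$ and $\lambda'=0$. The limits in \eqref{GK} exist for almost all pinnings. The value
$\kappa(\lambda,0)$ is deterministic, is the same for fixed and periodic BC, and is unchanged if
$\kappa_{t,N}$ is replaced by $\Mean_\nu\kappa_{t,N}$. There is $c>0$ such that, for
$0<\lambda<1$,
\begin{equation}\label{twosided}
c\lambda\le\kappa(\lambda,0)\le c^{-1}\lambda .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:upper} and \ref{th:harmonic}]
The bound \eqref{upper} is proved in Section~\ref{sec:upper}, given Lemma~\ref{lem:poisson} of
Section~\ref{sec:poisson}. The assertions of Theorem~\ref{th:harmonic} about the limits are proved
in Section~\ref{sec:conv}. Together with \eqref{upper}, they give the upper bound in
\eqref{twosided}. The lower bound is proved in Section~\ref{sec:lower}.
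\end{proof}

\subsection{Heuristic comments}

Up to boundary terms, the total current is the time derivative of the first moment of the energy
profile. Suppose that, in computing this moment, we place the energy of each eigenmode at the
center of that mode. The result is conserved by the harmonic flow, so subtracting it does not
change the derivative. If the modes are localized, the difference has fluctuations of order
$\sqrt N$ only. Each flip then shifts an energy of order one over a distance of order one, which
suggests a conductivity of order $\lambda$. The anharmonic forces add a current of size $\lambda'$
that the noise forgets in a time $1/\lambda$. This accounts for the term $(\lambda')^2/\lambda$.

\section{Upper bound on the conductivity}\label{sec:upper}

For $t\ge0$ and $z>0$, let
\[
\phi_N(t)=\langle\cJ,\ed^{tL}\cJ\rangle,\qquad
K_N(z)=\langle\cJ,(z-L)^{-1}\cJ\rangle=\int_0^\infty\ed^{-zt}\phi_N(t)\,\dd t .
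\]
By stationarity and Bochner's theorem, $\phi_N(t)=\int\cos(\omega t)\,\sigma(\dd\omega)$ for a
finite positive measure $\sigma$. Since $4\sin^2(y/2)/y^2\le5/(1+y^2)$,
\begin{equation}\label{fejer}
\kappa_{t,N}=2\int_0^t\Big(1-\frac st\Big)\phi_N(s)\,\dd s
=\int\frac{4\sin^2(\omega t/2)}{t\omega^2}\,\sigma(\dd\omega)
\le\int\frac{5t\,\sigma(\dd\omega)}{1+t^2\omega^2}=5K_N(1/t).
\end{equation}

Put $D=z-\lambda S\ge z$ and $|f|_\pm^2=\langle f,D^{\pm1}f\rangle$. The next lemma contains the
easy halves of the usual variational formulas for the resolvent \cite{Set,KLO}.

\begin{lemma}\label{lem:var}
For every polynomial $f$, and every polynomial $u$ that is even under $p\mapsto-p$,
\[
\langle\cJ,f\rangle\le K_N(z)^{1/2}\big(|f|_++|Af|_-\big),\qquad
K_N(z)^{1/2}\le|u|_++|\cJ-Au|_- .
\]
\end{lemma}

\begin{proof}
Let $w=(z-L)^{-1}\cJ$, so that $\cJ=Dw-Aw$. As $A$ is skew-adjoint, $K_N(z)=|w|_+^2$ and
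\[
\langle\cJ,f\rangle=\langle Dw,f\rangle+\langle w,Af\rangle .
\]
The Cauchy--Schwarz inequality gives the first bound. For $f=u$ the left side vanishes, because
$\cJ$ is odd in $p$. Hence
\[
|w|_+^2=\langle w,\cJ\rangle=\langle w,\cJ-Au\rangle-\langle Dw,u\rangle
\le|w|_+\big(|\cJ-Au|_-+|u|_+\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $u$ be the function given by Lemma~\ref{lem:poisson} below. It is a sum of eigenfunctions of
$S$ with eigenvalues $0$ and $-4$, so $|u|_+^2\le(z+4\lambda)\|u\|^2$. The remainder
$\cJ-Au=\lambda'(\cJ_{anh}-A_{anh}u)$ is linear in $p$, so $D$ multiplies it by $z+2\lambda$. By
Lemma~\ref{lem:var},
\[
K_N(z)\le2(z+4\lambda)\|u\|^2+\frac{2(\lambda')^2}{z+2\lambda}\,\|\cJ_{anh}-A_{anh}u\|^2 .
\]
Both squared norms have $\Mean_\nu$-expectation at most $C$. Take $z=1/t$ and use \eqref{fejer}.
\end{proof}

\section{The Poisson equation for the harmonic flow}\label{sec:poisson}

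The BC are fixed throughout this section.

\begin{lemma}\label{lem:poisson}
There is a function $u$, the sum of a quadratic form in $p$, a quadratic form in $q$ and a
constant, such that
\[
A_{har}u=\cJ_{har}\qquad\text{and}\qquad\Mean_\nu\big(\|u\|^2+\|A_{anh}u\|^2\big)\le C .
\]
\end{lemma}

\subsection{The solution}

The matrix $\Phi$ is tridiagonal, with entries $-1$ next to the diagonal. An eigenvector is thus
determined by its last component, and the eigenvalues $E_1<\dots<E_N$ are simple. Let
$\xi_1,\dots,\xi_N$ be orthonormal eigenvectors. Define
\[
X=\diag(1,\dots,N),\qquad c_k=\xi_k\cdot X\xi_k,\qquad G=X-\sum_kc_k\,\xi_k\xi_k^\dagger .
\]
The last sum commutes with $\Phi$, so $G\Phi-\Phi G=X\Phi-\Phi X=M$. We define $u$ by
\begin{equation}\label{u}
\sqrt N\,u=\tfrac12\,p\cdot Gp+\tfrac12\,q\cdot G\Phi q+\tfrac14(q_1^2-q_N^2)+\text{const},
\qquad\mu(u)=0 .
\end{equation}
The operator $A_{har}$ maps the first two terms to
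\[
-q\cdot\Phi Gp+\tfrac12\,q\cdot(G\Phi+\Phi G)p=\tfrac12\,q\cdot Mp,
\]
and the third to $\frac12(q_1p_1-q_Np_N)$. By \eqref{current}, $A_{har}u=\cJ_{har}$.

Next, $|G\xi_k|^2=|(X-c_k)\xi_k|^2$ is the variance of the probability distribution
$\xi_k(\cdot)^2$ on $\{1,\dots,N\}$. Summing over $k$, we obtain
\begin{equation}\label{HS}
\|G\|_\HS^2=\sum_{m<n}(n-m)^2\sum_k\xi_k(m)^2\xi_k(n)^2 .
\end{equation}

\subsection{Localization}

The following is a weak form of the theorem of Kunz and Souillard \cite{KS}. A reader who is
willing to quote that theorem may skip the proof.

\begin{lemma}\label{lem:loc}
There is $\theta<1$, depending only on $\rho$, such that for $1\le m<n\le N$,
\[
\Mean_\nu\sum_k\xi_k(m)^2\xi_k(n)^2\le C\theta^{\,n-m}.
\]
\end{lemma}

\begin{proof}
\textbf{First step: fixing the energy.}
For $E\in\R$, define $\psi$ on $\{m,\dots,N+1\}$ by $\psi(N+1)=0$, $\psi(N)=1$ and
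\[
\psi(j-1)+\psi(j+1)=(2+\nu_j-E)\psi(j),\qquad m<j\le N .
\]
Put $F(E)=|\psi(n)|\big(\psi(m)^2+\psi(m+1)^2\big)^{-1/2}$. This function does not depend on
$\nu_m$. On $\{m,\dots,N\}$, the unit vector $\xi_k$ is a multiple of the solution $\psi$ with
$E=E_k$. Hence $\xi_k(n)^2\le|\xi_k(n)|\le F(E_k)$.

Let $\nu_m$ run over $[\nu_-,\nu_+]$, with the other pinnings frozen. Then
$\partial E_k/\partial\nu_m=\xi_k(m)^2$. The perturbation has rank one, so by interlacing the
intervals swept out by $E_1,\dots,E_N$ have disjoint interiors. They all lie in $[0,a]$. Changing
variables from $\nu_m$ to $E_k$ in the $k$-th term, we get
\begin{equation}\label{averaging}
\Mean_\nu\sum_k\xi_k(m)^2\xi_k(n)^2\le\Mean_\nu\sum_k\xi_k(m)^2F(E_k)
\le\|\rho\|_\infty\int_0^a\Mean_\nu F(E)\,\dd E .
\end{equation}

\textbf{Second step: a product of operators.}
Fix $E$. The ratios $r_j=\psi(j-1)/\psi(j)$ satisfy
\[
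r_N=2+\nu_N-E,\qquad r_j=2+\nu_j-E-1/r_{j+1}\quad(m<j<N).
\]
Given $\nu_{j+1},\dots,\nu_N$, the density of $r_j$ is a translate of $\rho$. In particular, the
ratios are almost surely well defined and nonzero. With $g(x)=(1+x^2)^{-1/2}$,
\[
F(E)=g(r_{m+1})\prod_{j=m+2}^n|r_j|^{-1}.
\]
On $L^2(\R)$, consider the contraction $P$ and the unitary operator $I$ defined by
\[
Ph(x)=\int h(x+2+\nu-E)\rho(\nu)\,\dd\nu,\qquad Ih(x)=|x|^{-1}h(-1/x).
\]
For $h\ge0$, the average of $h(r_j)|r_{j+1}|^{-1}$ over $\nu_j$ is $(IPh)(r_{j+1})$. We average
successively over $\nu_{m+1},\dots,\nu_{n-1}$, and then apply the Cauchy--Schwarz inequality to the
average over $\nu_n$. This gives
\begin{equation}\label{product}
\Mean_\nu F(E)=\Mean_\nu\big[\big((IP)^{n-m-1}g\big)(r_n)\big]
\le\|\rho\|_{L^2}\,\|(IP)^{n-m-1}\|\,\|g\|_{L^2}.
\end{equation}
Here and in the next step, norms of operators are taken on $L^2(\R)$. By \eqref{averaging} and
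\eqref{product}, it remains to bound $\|(IP)^2\|=\|PIP\|$ away from $1$, uniformly in $E$.

\textbf{Third step: contraction.}
Let $\chi$ be multiplication by the indicator of $[-1,1]$. Let $\Pi$ be the orthogonal projection
on the frequencies $|\omega|\le\delta$, with $\delta=\pi/32$. Fourier inversion and the
Cauchy--Schwarz inequality give $|\Pi h(x)|^2\le(\delta/\pi)\|h\|_{L^2}^2$, so that
$\|\chi\Pi\|\le1/4$. The map $x\mapsto-1/x$ exchanges $[-1,1]$ with its complement, so that
$I=\chi I+I\chi$. Therefore
\[
\|\Pi I\Pi\|\le\|\Pi\chi\|+\|\chi\Pi\|\le\tfrac12 .
\]
The operator $P$ is a Fourier multiplier. Its symbol has modulus $|\hat\rho(\omega)|$, where
$\hat\rho(\omega)=\int\ed^{i\omega\nu}\rho(\nu)\,\dd\nu$. This modulus is continuous, is less than
$1$ for $\omega\neq0$, and vanishes at infinity. Hence
$b=\sup_{|\omega|\ge\delta}|\hat\rho(\omega)|<1$. The symbol of $Y=b+(1-b)\Pi$ dominates
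$|\hat\rho|$, so $P=P'Y=YP'$ for a multiplier $P'$ of norm at most $1$. We conclude that
\[
\|PIP\|\le\|YIY\|\le b^2+2b(1-b)+\tfrac12(1-b)^2=1-\tfrac12(1-b)^2=:\theta^2 .\qedhere
\]
\end{proof}

\subsection{End of the proof of Lemma \ref{lem:poisson}}

By \eqref{HS} and Lemma~\ref{lem:loc}, $\Mean_\nu\|G\|_\HS^2\le CN$. It therefore suffices to show
that, for every realization of the pinnings,
\[
N\|u\|^2\le C\big(1+\|G\|_\HS^2\big),\qquad N\|A_{anh}u\|^2\le C\|G\|_\HS^2 .
\]
The first bound follows from \eqref{poincare}, \eqref{linear} and \eqref{u}, since
$\|G\Phi\|_\HS\le a\|G\|_\HS$.

For the second, note that $\sqrt N A_{anh}u=-p\cdot G\nabla W$. If $g_1,\dots,g_N$ are the rows of
$G$, then
\[
N\|A_{anh}u\|^2=T\sum_i\|g_i\cdot\nabla W\|^2 .
\]
The function $g_i\cdot\nabla W$ is odd in $q$, hence centered, and its gradient is
$(\operatorname{Hess}W)g_i$. The matrix $\operatorname{Hess}W$ is tridiagonal, and its entries are
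bounded in $L^2(\mu)$ by \eqref{moments}. Thus \eqref{poincare} gives
$\|g_i\cdot\nabla W\|^2\le C|g_i|^2$, and we sum over $i$. \qed

\section{Existence of the conductivity}\label{sec:conv}

In this section $\lambda>0$, and the BC are fixed or periodic. The first lemma holds also when
$\lambda'>0$.

\begin{lemma}\label{lem:integrable}
For every $N$ and all pinnings, $\int_0^\infty|\phi_N(t)|\,\dd t\le\|\cJ\|^2/\lambda$.
\end{lemma}

\begin{proof}
Let $R=R_1\cdots R_N$ and $f_t=\ed^{tL}\cJ$. Let $f_t^\pm=\frac12(f_t\pm Rf_t)$ be the even and odd
parts of $f_t$. On a joint eigenspace of the $R_k$ where $n$ of them equal $-1$, we have $-S=2n$
and $R=(-1)^n$. Hence $-S\ge1-R$, and
\[
\frac{\dd}{\dd t}\|f_t\|^2=2\lambda\langle f_t,Sf_t\rangle\le-4\lambda\|f_t^-\|^2,
\qquad\text{so that}\qquad
\int_0^\infty\|f_t^-\|^2\,\dd t\le\frac{\|\cJ\|^2}{4\lambda}.
\]
Since $L^*=RLR$ and $R\cJ=-\cJ$,
\[
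\phi_N(2t)=\langle\ed^{tL^*}\cJ,f_t\rangle=-\langle Rf_t,f_t\rangle=\|f_t^-\|^2-\|f_t^+\|^2 .
\]
The positive part of $\phi_N$ therefore has integral at most $\|\cJ\|^2/(2\lambda)$. The negative
part has no larger integral, as one sees by letting $z\downarrow0$ in
$\int_0^\infty\ed^{-zt}\phi_N(t)\,\dd t=K_N(z)\ge0$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\lambda'=0$. There is a deterministic function $\phi$, the same for both BC, such that almost
surely $\phi_N(t)\to\phi(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The generator $L$ preserves the quadratic forms $f=q\cdot\alpha q+q\cdot\beta p+p\cdot\gamma p$. It
acts on them by
\[
(\alpha,\beta,\gamma)\mapsto
\big(-\beta\Phi,\ \ \alpha+\alpha^\dagger-\Phi(\gamma+\gamma^\dagger)-2\lambda\beta,\ \
\beta-4\lambda\gamma^\circ\big),
\]
where $\gamma^\circ$ is $\gamma$ with its diagonal erased. This map is bounded for the operator
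norm of matrices, uniformly in $N$ and in the pinnings. By \eqref{current} we may write
$\sqrt N\cJ=q\cdot Bp$. Let $\beta_k$ be the middle matrix after $k$ iterations of the map,
starting from $(0,B,0)$. Its norm is at most $C_\lambda^{k+1}$, where $C_\lambda$ depends only on
$\lambda$ and $a$.

Under $\mu$, the vector $q$ has covariance $T\Phi^{-1}$, so that
\begin{equation}\label{trace}
\langle q\cdot Bp,f\rangle=T^2\tr(B^\dagger\Phi^{-1}\beta).
\end{equation}
Expanding $\ed^{tL}$ and $\Phi^{-1}$ in series, we find
\[
\phi_N(t)=\frac{T^2}a\sum_{k,l\ge0}\frac{t^k}{k!}\,\frac1N\tr\big(B^\dagger(1-\Phi/a)^l\beta_k\big).
\]
The normalized trace is bounded by $C\,C_\lambda^{k+1}(1-\nu_-/a)^l$, so we may let $N\to\infty$
term by term. For given $k$ and $l$, the matrix inside the trace is obtained from the
nearest-neighbor matrices $B$ and $\Phi$ in a fixed number of operations. Hence there is
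$d=d(k,l)$ such that, for $d+1<i<N-d$, its $i$-th diagonal entry is a polynomial in
$\nu_{i-d},\dots,\nu_{i+d}$, and this polynomial does not depend on $i$, $N$ or the BC. The other
diagonal entries are bounded. By the ergodic theorem, the normalized trace converges almost surely
to the expectation of this polynomial.
\end{proof}

\begin{proof}[Proof of the existence of the limits in Theorem \ref{th:harmonic}]
We have $|\phi_N|\le\|\cJ\|^2\le C$. By Lemma~\ref{lem:limit}, the first equality in \eqref{fejer}
and dominated convergence, almost surely
\[
\lim_{N\to\infty}\kappa_{t,N}=\lim_{N\to\infty}\Mean_\nu\kappa_{t,N}
=2\int_0^t\Big(1-\frac st\Big)\phi(s)\,\dd s,\qquad
\lim_{N\to\infty}K_N(z)=\int_0^\infty\ed^{-zs}\phi(s)\,\dd s
\]
for all $t,z>0$. By Lemma~\ref{lem:integrable} and Fatou's lemma, $\phi$ is integrable. Dominated
convergence now shows that the limit $t\to\infty$ exists, and that
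\begin{equation}\label{kappa}
\kappa(\lambda,0)=\frac2{T^2}\int_0^\infty\phi(s)\,\dd s
=\frac2{T^2}\lim_{z\downarrow0}\lim_{N\to\infty}K_N(z).
\end{equation}
This value depends neither on the realization of the pinnings nor on the BC.
\end{proof}

\section{Lower bound for the harmonic chain}\label{sec:lower}

Let $\lambda>0$ and $\lambda'=0$. By Section~\ref{sec:conv} we may take periodic BC. We use the
test function of \cite{BH}, which is adapted from \cite{Ber}:
\[
f=N^{-1/2}\,q\cdot\Phi Mp .
\]

\begin{proof}[Proof of the lower bound in \eqref{twosided}]
Here $B=M/2$ and $\tr(M^\dagger M)=2N$. Computing as in \eqref{trace}, we get
\[
\langle\cJ,f\rangle=T^2,\qquad\|f\|^2=\frac{T^2}N\tr(M^\dagger\Phi M)\le2aT^2 .
\]
Write $\Phi=-\Delta+\diag(\nu)$, where $\Delta$ is the periodic discrete Laplacian. It commutes
with $M$, so $\Delta M$ is antisymmetric, and so is $\Phi M\Phi$. Therefore
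\[
\sqrt N\,Af=p\cdot\Phi Mp-q\cdot\Phi M\Phi q=\sum_{k=1}^N(\nu_k-\nu_{k+1})\,p_kp_{k+1},
\]
and $\|Af\|\le aT$. Since $Sf=-2f$ and $SAf=-4Af$, Lemma~\ref{lem:var} gives
\[
T\le K_N(z)^{1/2}\Big(\sqrt{2a(z+2\lambda)}+\frac a{\sqrt{z+4\lambda}}\Big).
\]
Let $N\to\infty$ and then $z\downarrow0$. By \eqref{kappa},
\[
\kappa(\lambda,0)\ge\frac{8\lambda}{(a+4\sqrt a\,\lambda)^2}.
\]
As $a\ge4$, this is at least $8\lambda/(9a^2)$ for $\lambda<1$.
\end{proof}

\end{document}
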